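\documentclass[]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diag}{diag}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Cd#1{(\C^#1,0)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\obra}[3]{{\sc #1} {\em #2}. {#3}.}

\title[Topological classification of reduced biholomorphisms]{Topological classification of non-degenerate reduced biholomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

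\begin{document}
\maketitle

\begin{abstract}
We determine the leading terms for which Camacho's theorem holds among non-degenerate reduced tangent to the identity diffeomorphisms of $\Cd2$, and we classify the corresponding diffeomorphisms up to topological conjugacy. We also prove that the residual index along a curve of fixed points is a topological invariant, up to complex conjugation.
\end{abstract}

\section{Introduction}

Let $F\in\Diff\Cd n$ be tangent to the identity, $F\neq\id$, and let $X$ be the first non-zero homogeneous term of $F-\id$, seen as a vector field. If $n=1$, a theorem of Camacho \cite{Cam} and Shcherbakov \cite{Shc} says that $F$ is topologically conjugate to the time-one map $\exp X$, and that the degree of $X$ is a complete topological invariant. Extending this theorem to several variables is a well-known problem (see \cite{Aba2,Aba-T}): for which $X$ does it remain true, and what replaces the degree?

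In dimension two, the reduction of singularities \cite{Aba,Bro-C-L} produces three kinds of local models: regular ones, saddle-nodes and \emph{non-degenerate reduced} ones. The latter have the form
\begin{equation}\label{eq:reduced}
F(x,y)=\left(x+x^{M+1}y^N\left[a+A(x,y)\right],\ y+x^My^N\left[by+B(x,y)\right]\right),
\end{equation}
where $M\ge1$, $N\ge0$, $ab\neq0$, $\ord A\ge1$, $\ord B\ge2$, and $y$ divides $B$ if $N\ge1$. We will not need the usual restriction $a/b\notin\Q_{>0}$. If $aM+bN\neq0$, a homothety makes $aM+bN=-1$, and we then say that $F$ is \emph{normalized}. For normalized germs with $\real a,\real b<0$, L\'opez-Hernanz and Rosas \cite{Lop-R} proved a flower theorem, and Morvan \cite{Mor} obtained one in any dimension for germs fixing the coordinate hyperplanes. These results describe the dynamics on each petal, but not the conjugacy class of the germ. In another direction, Astorg and Boc Thaler \cite{Ast-B,Boc} found continuous topological invariants in a special family of germs with an isolated fixed point.

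We solve the problem for the germs \eqref{eq:reduced}.

\begin{Theorem}\label{main1}
Fix $M\ge1$, $N\ge0$ and $a,b\in\C^*$, and set $X=x^My^N(ax\,\partial_x+by\,\partial_y)$. All the diffeomorphisms \eqref{eq:reduced} are topologically conjugate to $\exp X$ if and only if $aM+bN\neq0$ and, after normalization, one of the following conditions is satisfied:
\begin{itemize}
\item[1.] $N\ge1$, $\max\{\real a,\real b\}\neq0$, and neither $-1/a$ nor $-1/b$ is a positive integer.
\item[2.] $N=0$, $\real b<0$, and $-1/b$ is not a positive integer.
\end{itemize}
Two normalized diffeomorphisms satisfying these conditions are topologically conjugate if and only if they have the same data $(M,N,a,b)$, up to exchanging the variables and replacing $(a,b)$ by $(\bar a,\bar b)$.
\end{Theorem}

The invariance of the data comes from a statement about arbitrary germs with a curve of fixed points. It involves the residual index $\iota(F,S)$ of Abate \cite{Aba}, whose definition is recalled in Section~\ref{sec:fixed}.

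\begin{Theorem}\label{main2}
Let $h$ be a topological conjugacy between two tangent to the identity diffeomorphisms $F,F'\in\Diff\Cd2\setminus\{\id\}$, and let $S$ be a tangential branch of fixed points of $F$, of multiplicity $M$. Then $S'=h(S)$ is a tangential branch of fixed points of $F'$, of multiplicity $M$, and
$$\iota(F',S')=\iota(F,S)\qquad\text{or}\qquad\iota(F',S')=\overline{\iota(F,S)},$$
according to whether $h|_S$ preserves or reverses the orientation. If $e^{2\pi iM\iota(F,S)}\notin\R$, then $h|_S$ is holomorphic or antiholomorphic.
\end{Theorem}

The residual index is the discrete counterpart of the Camacho-Sad index, and the analogous statement for foliations is false: the foliations defined by $ax\,\partial_x+by\,\partial_y$ with $a/b\notin\R$ are all topologically equivalent \cite{Guc}.

We construct the conjugacies with Moser's path method \cite{Mos}. For Theorem~\ref{main2} we use the affine structure associated to the connection of Abate, Bracci and Tovena \cite{Aba-B-T,Aba-T}. We show that it is topologically invariant by taking limits of high iterates, in the spirit of Rib\'on's work on one-dimensional unfoldings \cite{Rib}.

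The last section deals with germs fixing the coordinate hyperplanes in any dimension. Saddle-nodes and germs with an isolated fixed point are not classified here.

\section{Hypersurfaces of fixed points}\label{sec:fixed}

Let $F=\id+fY$ be a biholomorphism on an open subset of $\C^n$, where $f\not\equiv0$ is a holomorphic function and $Y$ is a holomorphic vector field, and put $S=\{f=0\}$. By Taylor's formula, every holomorphic function $u$ satisfies
\begin{equation}\label{eq:taylor}
u\circ F=u+f\,Yu+O(f^2),
\end{equation}
where $O(f^2)$ is a holomorphic multiple of $f^2$. We say that $F$ is \emph{tangential} if $f$ divides $Yf$. In that case $Y$ is tangent to $S$ and
$$f\circ F=f+f^2r$$
for some holomorphic function $r$. The points of $S$ where $Y\neq0$ are called \emph{regular}, and the integral curves of $Y$ through them are the \emph{leaves}. Let $d\tau$ be the $1$-form on a leaf such that $d\tau(Y)=1$. An \emph{affine coordinate} on the leaf is a local function $T$ such that
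$$dT=e^{-R}d\tau,\qquad\text{where }dR=r\,d\tau.$$
It is unique up to complex affine maps, and it can be continued along any path in the leaf.

Near a regular point $p$ there are holomorphic functions $R$, $T$ and $u=(u_1,\dots,u_{n-1})$, vanishing at $p$, such that $YR=r$, $YT=e^{-R}$, $Yu=0$ and $(T,u)$ is a system of coordinates. For small $c>0$ we call $V=\{|T|<c,\ |u|<c\}$ a \emph{box} at $p$, and we set $w=fe^{-R}$. The set $S\cap V$ is a union of plaques $\{u=\text{const}\}$. If $q\in S\cap V$, we write $q+v$ for the point of its plaque where $T=T(q)+v$.

\begin{lemma}\label{box}
There is $C>0$ with the following property. If $z_j=F^j(z_0)$ belongs to $V\setminus S$ for $0\le j\le m$ and $|w(z_0)|$ is small enough, then $m|w(z_0)|\le3c$ and
$$|T(z_j)-T(z_0)-jw(z_0)|+|u(z_j)-u(z_0)|\le C|w(z_0)|,\qquad 0\le j\le m+1.$$
\end{lemma}

\begin{proof}
Formula \eqref{eq:taylor} gives $T\circ F=T+w+O(w^2)$, $u\circ F=u+O(w^2)$ and
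$$w\circ F=w(1+fr)\left(1-fr+O(f^2)\right)=w+O(w^3).$$
Hence, as long as $j\le m+1$ and $j\le 3c/|w(z_0)|+1$, we have by induction $w(z_j)=w(z_0)+O(|w(z_0)|^2)$, and the estimate follows by summation. If $m|w(z_0)|>3c$, it would give $|T(z_j)-T(z_0)|>2c$ for some $j\le m$, which is impossible.
\end{proof}

In particular, if $z_k\in V\setminus S$ tends to $q\in S\cap V$ and $m_kw(z_k)\to v$ with $q+v\in V$, then for large $k$ the first $m_k$ iterates of $z_k$ remain in $V$, and
\begin{equation}\label{eq:limit}
F^{\lfloor\theta m_k\rfloor}(z_k)\to q+\theta v\qquad\text{uniformly in }\theta\in[0,1].
\end{equation}
Such sequences exist for all $q$ and all $v\neq0$ with $q+v\in V$: since $w$ is an open map, we can take $w(z_k)=v/k$ and $m_k=k$.

\subsection*{\emph{The residual index}}
Let $F\in\Diff\Cd2\setminus\{\id\}$, and write $F=\id+fY$, where the components of $Y$ have no common factor. Let $S=\{g=0\}$ be a branch of $\{f=0\}$, with $g$ irreducible, and write $f=g^M\tilde f$ with $\tilde f$ prime to $g$. We call $M$ the \emph{multiplicity} of $S$, and we say that $S$ is \emph{tangential} if $g$ divides $Yg$. In that case $F$ is tangential near $S\setminus\{0\}$, this set is a leaf, and $g\circ F=g+gfr_g$ with $r_g$ holomorphic. The \emph{residual index} is
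$$\iota(F,S)=\frac1{2\pi i}\int_\gamma r_g\,d\tau,$$
where $\gamma$ is a loop in $S$ turning once positively around $0$. If $S=\{x=0\}$ and $F=(F_1,F_2)$, this is the residue at $y=0$ of the restriction to $S$ of $(F_1-x)/(x(F_2-y))$, as in \cite{Aba}; see \cite{Bra} for singular branches. For the germ \eqref{eq:reduced}, the branch $\{x=0\}$ has multiplicity $M$ and index $a/b$. Note also that
\begin{equation}\label{eq:r}
r\,d\tau=Mr_g\,d\tau+d\tilde f/\tilde f\qquad\text{on }S\setminus\{0\}.
\end{equation}

\section{Monomial types}\label{sec:types}

Let $\mu\in\N^n\setminus\{0\}$, $\lambda\in(\C^*)^n$, $f=z^\mu$ and $Y_\lambda=\sum\lambda_iz_i\partial_{z_i}$. We say that $F\in\Diff\Cd n$ has \emph{type} $(\mu,\lambda)$ if
$$F=\id+fY,\qquad Y=(Y_1,\dots,Y_n)=Y_\lambda+O(|z|^2),$$
and $z_i$ divides $Y_i$ whenever $\mu_i\ge1$. The germs \eqref{eq:reduced} are those of type $((M,N),(a,b))$. Such an $F$ is tangential, its fixed set is $S=\{f=0\}$, and all the points of $S\setminus\{0\}$ are regular. Put $\rho=Yf/f$. Then $r=\rho$ on $S$ and $\rho(0)=\langle\mu,\lambda\rangle$, where $\langle\mu,\lambda\rangle=\sum\mu_i\lambda_i$.

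The type is \emph{normalized} if $\langle\mu,\lambda\rangle=-1$. A normalized type is called
\begin{enumerate}[$\circ$]
\item \emph{attracting} if $\real\lambda_i<0$ for all $i$;
\item a \emph{corner} if $\mu_i\ge1$ for all $i$, and a \emph{saddle corner} if in addition $\real\lambda_i>0$ for some $i$;
\item \emph{resonant} if $\langle\alpha,\lambda\rangle=-1$ for some $\alpha\in\N^n$ such that $z^\alpha$ does not vanish identically on $S$.
\end{enumerate}
Thus the conditions in Theorem~\ref{main1} mean that the type is non-resonant and is either attracting or a saddle corner.

Two diffeomorphisms $\id+fY$ and $\id+fY'$ of the same type \emph{agree along $S$} if the functions $(Y_i-Y_i')/z_i$, for $\mu_i\ge1$, and $Y_i-Y_i'$, for $\mu_i=0$, vanish on $S$. For instance, $\exp(fY)$ has the same type as $\id+fY$ and agrees with it along $S$. Indeed, for $j\ge2$ the function $(fY)^jz_i$ has order at least $|\mu|+2$ and is divisible by $f^2$, and by $f^2z_i$ if $\mu_i\ge1$.

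\begin{lemma}\label{normal}
Let $F$ have a normalized non-resonant type $(\mu,\lambda)$. Assume that $n=2$ or that the type is an attracting corner. Then $F$ is holomorphically conjugate to a diffeomorphism of type $(\mu,\lambda)$ which agrees with $\exp(fY_\lambda)$ along $S$.
\end{lemma}

\begin{proof}
In both cases we can write $Y_i=z_i(\lambda_i+A_i)$ on $S$ for every $i$, where $A_i(0)=0$ and $\lambda_i+A_i=Y_i/z_i$ if $\mu_i\ge1$. We claim that there are holomorphic germs $\psi,\varphi_1,\dots,\varphi_n$, with $\psi(0)=1$ and $\varphi_i(0)=0$, such that
\begin{equation}\label{eq:cohom}
Y\psi-\rho\psi=1,\qquad Y\varphi_i=\lambda_i/\psi-\lambda_i-A_i\qquad\text{on }S.
\end{equation}
Consider the basis of monomials that do not vanish identically on $S$. In this basis the operators $Y-\rho$ and $Y$ are triangular, with diagonal entries $\langle\alpha,\lambda\rangle+1$ and $\langle\alpha,\lambda\rangle$. The former are non-zero by non-resonance, and the latter are non-zero for $\alpha\neq0$. So \eqref{eq:cohom} has a formal solution.

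If $n=2$, on each axis contained in $S$ we are solving linear differential equations with a regular singular point, so the solution converges. In the case of an attracting corner, subtracting a high jet of the formal solution reduces each equation to one of the form $Yu-cu=g$, with $c$ holomorphic and $g$ of arbitrarily high order. The flow $\Phi_s$ of $Y$ contracts exponentially as $s\to+\infty$, so this equation is solved by
$$u=-\int_0^\infty\exp\Big(-\int_0^sc\circ\Phi_{s'}\,ds'\Big)\,g\circ\Phi_s\,ds.$$
This proves the claim.

Put $\varphi=\sum\mu_i\varphi_i$. By \eqref{eq:cohom}, $Y(\varphi+\log\psi)=0$ on $S$, and hence $e^{-\varphi}=\psi$ on $S$. The change of coordinates $z_i'=z_ie^{\varphi_i}$ is tangent to the identity and preserves the type, and $(z')^\mu=fe^\varphi$. By \eqref{eq:taylor}, it replaces the restriction of $\lambda_i+A_i$ to $S$ by
$$e^{-\varphi}(\lambda_i+A_i+Y\varphi_i)=\lambda_i.$$
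Hence in the new coordinates $F$ agrees with $\id+fY_\lambda$ along $S$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec:index}

The proof rests on two lemmas, which hold in any dimension. In both of them, $F=\id+fY$ and $F'=\id+f'Y'$ are tangential and $h$ is a homeomorphism with $h\circ F=F'\circ h$. Primes denote the objects attached to $F'$.

\begin{lemma}\label{affine}
Assume that $p$ and $h(p)$ are regular. Then, near $p$, $h$ sends leaves into leaves and is real affine in affine coordinates. Define $L_p\colon\C\to\C$ by
$$dh_p(vY(p))=L_p(v)\,Y'(h(p)),$$
the differential being taken along the leaf. Then $L_p$ is a real linear automorphism, it depends continuously on $p$, and
\begin{equation}\label{eq:asym}
f'(h(z))=L_p(f(z))+o(|f(z)|)\qquad\text{as }z\to p.
\end{equation}
\end{lemma}

\begin{proof}
Take boxes $V$ at $p$ and $V'$ at $h(p)$ with $h(V)\Subset V'$. The fixed points of $F$ in $V$ are those of $S$, and similarly for $F'$. Consider sequences $z_k\to q$ and $m_k$ as in \eqref{eq:limit}. The first $m_k$ iterates of $h(z_k)$ lie in $h(V)$, so $m_kw'(h(z_k))$ is bounded by Lemma~\ref{box}. If $v'$ is any of its limit points, the same lemma and \eqref{eq:limit} give
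$$h(q+\theta v)=h(q)+\theta v',\qquad\theta\in[0,1].$$
So $h$ sends each plaque into a plaque and is affine on every segment. Therefore $h(q+v)=h(q)+\Lambda_q(v)$, with $\Lambda_q$ real linear. Since $h$ is a homeomorphism, $\Lambda_q$ is invertible and continuous in $q$. The same is then true of $L_q(v)=e^{R'(h(q))}\Lambda_q(e^{-R(q)}v)$.

We have also shown that $m_kw'(h(z_k))\to\Lambda_q(v)$. Given any sequence $z_k\to p$ outside $S$, take $m_k=\lfloor c/(2|w(z_k)|)\rfloor$ and pass to subsequences along which $m_kw(z_k)$ converges. We get
$$w'(h(z_k))-\Lambda_p(w(z_k))=o(|w(z_k)|).$$
As $R(p)=R'(h(p))=0$, this is \eqref{eq:asym}.
\end{proof}

Set $\varepsilon(p)=1$ if $L_p$ preserves the orientation, and $\varepsilon(p)=-1$ otherwise. This sign is locally constant. We denote by $\wind$ the winding number around $0$ of a loop in $\C^*$.

\begin{lemma}\label{loop}
Let $\gamma$ be a smooth loop, possibly constant, in a leaf of $F$, and assume that $h\circ\gamma$ consists of regular points. Let $\gamma_k$ be loops disjoint from $S$ which converge uniformly to $\gamma$, and put
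$$J_k=\wind(f\circ\gamma_k)-\frac1{2\pi i}\int_\gamma r\,d\tau,\qquad J_k'=\wind(f'\circ h\circ\gamma_k)-\frac1{2\pi i}\int_{h\circ\gamma}r'\,d\tau'.$$
For large $k$ we have $J_k'=J_k$ if $\varepsilon=1$ along $\gamma$, and $J_k'=-\overline{J_k}$ if $\varepsilon=-1$. If $e^{2\pi iJ_k}\notin\R$, then $h$ is holomorphic or antiholomorphic on the leaf near $\gamma$.
\end{lemma}

\begin{proof}
Parametrize the loops by $\theta\in[0,1]$. Let $R(\theta)$ and $R'(\theta)$ be the integrals of $r\,d\tau$ and $r'\,d\tau'$ along $\gamma|_{[0,\theta]}$ and $h\circ\gamma|_{[0,\theta]}$. By Lemma~\ref{affine}, the real linear map
$$\Lambda(v)=e^{-R'(\theta)}L_{\gamma(\theta)}\big(e^{R(\theta)}v\big)$$
does not depend on $\theta$. Comparing $\theta=0$ with $\theta=1$ gives $\Lambda(\nu v)=\nu'\Lambda(v)$, where $\nu=e^{-R(1)}=e^{2\pi iJ_k}$ and $\nu'=e^{-R'(1)}$. Writing $\Lambda(v)=c_1v+c_2\bar v$, this reads
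$$c_1(\nu-\nu')=c_2(\bar\nu-\nu')=0.$$
Thus $\Lambda$ is complex linear or antilinear if $\nu\notin\R$, which is the last assertion.

Consider the paths $w_k=e^{-R}\,f\circ\gamma_k$ and $w_k'=e^{-R'}f'\circ h\circ\gamma_k$ in $\C^*$. The increments of their logarithms are $2\pi iJ_k$ and $2\pi iJ_k'$. By \eqref{eq:asym} and compactness, $w_k'/\Lambda(w_k)\to1$ uniformly.

The increment of $\log\Lambda(w_k)$ is $2\pi iJ_k$ if $\varepsilon=1$, and its complex conjugate if $\varepsilon=-1$. This is clear when $\Lambda$ is complex linear or antilinear. Otherwise $\nu$ is real and $\Lambda(w_k(1))=\nu\Lambda(w_k(0))$. The increment of $\arg w_k$ is then a multiple of $\pi$, so applying $\Lambda$ multiplies it by $\varepsilon$.

It follows that $J_k'-J_k$, respectively $J_k'+\overline{J_k}$, tends to $0$. Since it stays in a fixed coset of $\Z$, it vanishes for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
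The map $h$ induces a bijection between the components of the punctured fixed sets, so $S'$ is a branch of fixed points of $F'$. Let $M'$ be its multiplicity.

Suppose that $S'$ is not tangential. Near a point $p'\in S'\setminus\{0\}$ where $Y'$ is transverse to $S'$, take coordinates $(x,u)$ with $S'=\{x=0\}$ and $Y'u=0$. Then
$$x\circ F'=x+x^{M'}c(x,u),\qquad u\circ F'=u+O(x^{2M'}),\qquad c(p')\neq0.$$
If $M'=1$, then $1+c=\det DF'$ along $S'$. This function tends to $1$ at the origin, so it is not constant, and we can choose $p'$ with $|1+c(p')|\neq1$.

Apply \eqref{eq:limit} at $h^{-1}(p')$, with $v\neq0$ small. We obtain a sequence of orbit segments $(x_j,u_j)_{0\le j\le m}$ of $F'$, contained in a small neighborhood of $p'$, along which $\max|x_j|\to0$ while $u_m-u_0$ has a non-zero limit. However, $\sum|x_j|^{2M'}\to0$. Indeed, if $M'=1$ the numbers $|x_j|$ increase or decrease geometrically. If $M'\ge2$, the numbers $t_j=x_j^{1-M'}/((1-M')c(p'))$ satisfy $\real(t_{j+1}-t_j)\ge1/2$ and $\min|t_j|\to\infty$, so that $\sum|t_j|^{-2}\to0$. Hence $u_m-u_0\to0$, a contradiction. Therefore $S'$ is tangential.

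Let $g$ and $g'$ be irreducible equations of $S$ and $S'$. The first homology group of the complement of a branch in a small ball is $\Z$, the isomorphism being given by the winding number of its equation. So there is $\sigma=\pm1$ such that
$$\wind(g'\circ h\circ\Gamma)=\sigma\wind(g\circ\Gamma)$$
for all small loops $\Gamma$ disjoint from $S$. The sign $\varepsilon$ is constant on $S\setminus\{0\}$, and it is the degree of $h|_S$.

We apply Lemma~\ref{loop} twice. First, let $\gamma$ be constant and let the $\gamma_k$ be small meridians of $S$. We get $\sigma M'=\varepsilon M$, that is, $M'=M$ and $\sigma=\varepsilon$. Next, let $\gamma$ turn once positively around $0$ in $S$, push it off $S$ to obtain the loops $\gamma_k$, and set $l_k=\wind(g\circ\gamma_k)$. By \eqref{eq:r}, for large $k$,
$$J_k=M\left(l_k-\iota(F,S)\right),\qquad J_k'=\varepsilon M\left(l_k-\iota(F',S')\right).$$
The remaining assertions now follow from Lemma~\ref{loop}.
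\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof}

In view of Lemma~\ref{normal}, the sufficiency of the conditions in Theorem~\ref{main1} reduces to the next statement, valid in any dimension.

\begin{theorem}\label{conjugacy}
Let $(\mu,\lambda)$ be a normalized type which is attracting or a saddle corner. Two diffeomorphisms of type $(\mu,\lambda)$ that agree along $S$ are conjugate by a germ of homeomorphism which is the identity on $S$ and a smooth diffeomorphism outside $S$.
\end{theorem}

Write the two diffeomorphisms as $F_0=\id+fY$ and $F_1=\id+f(Y+W)$. All the maps
$$F_s=\id+f(Y+sW),\qquad s\in[0,1],$$
have type $(\mu,\lambda)$. Put $t=1/f$ and $\omega=1/\max\mu_i$. Set $\beta=\max\{-1,\real\lambda_1,\dots,\real\lambda_n\}$, which is negative, in the attracting case, and $\beta=0$ for a saddle corner. The estimates we need are collected in the following lemma.

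\begin{lemma}\label{estimates}
Given $\kappa>\beta$, there are a ball $B$ centered at $0$, norms $\|\cdot\|$ on the tangent spaces at the points outside $S$, and $C>0$ such that, for all $s\in[0,1]$:
\begin{enumerate}[a)]
\item On $B\setminus S$ we have
\begin{gather*}
|t\circ F_s-t-1|\le1/10,\qquad\|DF_s^{-1}\cdot\partial_sF_s\|\le C|f|^{1+\omega},\\
|v|+|df(v)/f|\le C\|v\|\quad\text{for every tangent vector }v.
\end{gather*}
\item If $z_0,\dots,z_m\in B\setminus S$ is an orbit segment of $F_s$ with $\real t(z_0)\ge-1$, and $d=|t(z_0)|$, then
$$(d+j)/3\le|t(z_j)|\le2(d+j),\qquad\|DF_s^m(z_0)\|\le C(1+m/d)^\kappa.$$
\item For a saddle corner, such a segment satisfies $d+m\le Cd^K$, where $K$ depends only on $\lambda$.
\end{enumerate}
The first inequality in a), as well as b) and c), also hold with $F_s^{-1}$ and $-t$ in place of $F_s$ and $t$.
\end{lemma}

\begin{proof}
Fix a small $\eta\in(0,1/10)$, and let $\delta$ be the radius of $B$, to be taken small in terms of $\eta$. We have $f\circ F_s=f(1+fr_s)$ with $r_s(0)=-1$. Hence we may assume that $|t\circ F_s^{\pm1}-t\mp1|\le\eta$ and $|t|\ge1/\eta$ on $B\setminus S$.

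We first choose linear coordinates for the tangent vectors in which
\begin{equation}\label{eq:matrix}
DF_s^{\pm1}(z)=I\pm f(z)(D+E),\qquad\|E\|\le\eta,
\end{equation}
where $D$ is a constant diagonal matrix and $\beta$ is the largest real part of its entries. The norm $\|\cdot\|$ will be the maximum norm in these coordinates. It is enough to obtain \eqref{eq:matrix} for $F_s$ with $\|E\|\le\eta/2$, since the formula for the inverse then follows by decreasing $\delta$.

In the attracting case, identify a vector $v$ with $(v,cv_0)\in\C^{n+1}$, where $v_0=df(v)/f$ and $c>0$ is a constant. The action of $DF_s$ is
$$v\mapsto v+f\left(D(Y+sW)v+v_0(Y+sW)\right),\qquad v_0\mapsto v_0+f\,\frac{r_sv_0+dr_s(v)}{1+fr_s}.$$
Taking first $c$ and then $\delta$ small, we obtain \eqref{eq:matrix} with $D=\diag(\lambda_1,\dots,\lambda_n,-1)$.

For a saddle corner, use the coordinates $v_i/z_i$. Since $z_i\circ F_s=z_i(1+f(\lambda_i+A_{i,s}))$ with $A_{i,s}(0)=0$, the matrix of $DF_s$ is $I+f\left((\lambda_i\mu_j)_{i,j}+O(\delta)\right)$. The matrix $(\lambda_i\mu_j)_{i,j}$ has rank one and trace $-1$, so a constant change of basis gives \eqref{eq:matrix} with $D=\diag(-1,0,\dots,0)$.

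In both cases the last inequality in a) is clear. A holomorphic germ vanishing on $S$ is $O(|f|^\omega)$. This applies to $W$ and, when $\mu_i\ge1$, to $W_i/z_i$. Therefore $\partial_sF_s=fW$ and the functions $\partial_s\log(z_i\circ F_s)$, for $\mu_i\ge1$, are $O(|f|^{1+\omega})$, and a) follows.

Consider a segment as in b). We have $|t(z_j)-t(z_0)-j|\le\eta j$ and $|t(z_0)+j|\ge(d+j)/2$, which gives the bounds for $|t(z_j)|$. Split the product $DF_s^m(z_0)=DF_s(z_{m-1})\cdots DF_s(z_0)$ at $j=d/\eta$. The factors with $j<d/\eta$ have norm $1+O(1/d)$, so their product is bounded by a constant depending on $\eta$. For $j\ge d/\eta$ we have $|jf(z_j)-1|\le3\eta$, and so
$$\|DF_s(z_j)\|\le1+(\beta+C_0\eta)/j+O(1/j^2),$$
where $C_0$ depends only on $D$. This proves b), provided $\beta+C_0\eta<\kappa$.

For c), choose $i$ with $\real\lambda_i>0$. We estimate from below, with the same splitting, the product of the numbers $|1+f(z_j)(\lambda_i+A_{i,s}(z_j))|$. For small $\eta$ and $\delta$, the $i$-th coordinates satisfy
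$$1\ge|(z_m)_i|\ge C^{-1}(1+m/d)^{\real\lambda_i/2}\,|(z_0)_i|.$$
Since $\mu_i\ge1$, we have $|(z_0)_i|\ge|f(z_0)|=1/d$. This yields c) with $K=1+2/\real\lambda_i$. The arguments for $F_s^{-1}$ are the same, with $-f$ in place of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conjugacy}]
Apply Lemma~\ref{estimates} with $\max\{\beta,-\omega\}<\kappa<0$ in the attracting case, and with $\kappa=\omega/(2K)$ for a saddle corner. Let $\zeta_s=DF_s^{-1}\cdot\partial_sF_s$. We will find a vector field $\xi_s$ on $B\setminus S$, smooth in $(s,z)$, such that
\begin{equation}\label{eq:path}
F_s^*\xi_s-\xi_s=\zeta_s\ \text{ near }0,\qquad\|\xi_s\|\le C|f|^{|\kappa|}.
\end{equation}

Let $\chi\colon B\to[0,1]$ be smooth, compactly supported and equal to $1$ near $0$. Let $\phi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[1/2,\infty)$. Put $\zeta^+=\phi(\real t)\zeta_s$ and $\zeta^-=\zeta_s-\zeta^+$. Writing $z_j=F_s^j(z)$, define
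\begin{align*}
\xi^+(z)&=\sum_{j\ge1}\chi(z_{-1})\cdots\chi(z_{-j})\,DF_s^j(z_{-j})\,\zeta^+(z_{-j}),\\
\xi^-(z)&=-\sum_{j\ge0}\chi(z_0)\cdots\chi(z_j)\,DF_s^{-j}(z_j)\,\zeta^-(z_j),
\end{align*}
where a term is zero as soon as the orbit has left $B$. Since $\real t$ increases by at least $9/10$ at each step, both sums are locally finite, hence smooth in $(s,z)$. They satisfy
$$F_s^*\xi^+=\chi\,(\xi^++\zeta^+),\qquad\xi^-=\chi\,(F_s^*\xi^--\zeta^-).$$
So $\xi_s=\xi^++\xi^-$ solves the equation in \eqref{eq:path} where $\chi=1$.

Suppose that $\xi^+(z)\neq0$. Let $m$ be the largest integer such that $z_{-1},\dots,z_{-m}\in B$ and $\real t(z_{-m})\ge-1$, and let $d=|t(z_{-m})|$. Only the terms with $j\le m$ contribute to $\xi^+(z)$. Applying Lemma~\ref{estimates} to the segments that start at $z_{i-m}$ and end at $z$, and using $\omega+\kappa>0$, we get
$$\|\xi^+(z)\|\le C\sum_{i=0}^m(d+i)^{-1-\omega}\left(\frac{d+m}{d+i}\right)^{\kappa}\le C(d+m)^\kappa\,d^{-\omega-\kappa}.$$
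Here and below $C$ may increase from one inequality to the next. In the attracting case the last expression is at most $C(d+m)^{\kappa}$. For a saddle corner, c) gives $d^{-\omega}\le C(d+m)^{-2\kappa}$, so it is at most $C(d+m)^{-\kappa}$. As $|t(z)|\le2(d+m)$, in both cases $\|\xi^+(z)\|\le C|f(z)|^{|\kappa|}$. The estimate of $\xi^-$ is obtained in the same way from the statements for $F_s^{-1}$. This proves \eqref{eq:path}.

Consider now the equation $\partial_sh_s=\xi_s\circ h_s$ with $h_0=\id$. By a) and \eqref{eq:path}, both $|\partial_sh_s|$ and $|\partial_s\log|f\circ h_s||$ are bounded by $C|f\circ h_s|^{|\kappa|}$. So, for $z\notin S$ close to $0$, the solution is defined for all $s\in[0,1]$ and satisfies
$$C^{-1}|f(z)|\le|f(h_s(z))|\le C|f(z)|,\qquad|h_s(z)-z|\le C|f(z)|^{|\kappa|}.$$
The same holds for the solutions run backwards from $s=1$. Hence $h_1$, extended to $S$ by the identity, is a germ of homeomorphism. Finally, \eqref{eq:path} says that $s\mapsto F_s(h_s(z))$ is a solution of the same differential equation, with initial value $F_0(z)$. Therefore $F_1\circ h_1=h_1\circ F_0$.
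\end{proof}

The necessity of the conditions will follow from three examples. In each of them $f=x^My^N$, $X$ is as in Theorem~\ref{main1}, and $F$ is a germ of the form \eqref{eq:reduced} that is not topologically conjugate to $\exp X$.

\begin{example}\label{ex1}
Assume that $aM+bN=0$. Then $\exp X=(xe^{af},ye^{bf})$. The points where $af=2\pi i/k$, for large integers $k$, provide non-fixed periodic orbits arbitrarily close to $0$. On the other hand, $F=\exp(X+f^2x\,\partial_x)$ satisfies $f\circ F=\varphi\circ f$, where $\varphi=\exp(Mz^3\partial_z)$. Since $\varphi$ has no periodic orbits near $0$ other than $0$, all the small periodic orbits of $F$ lie in $\{f=0\}$ and are fixed points.
\end{example}

\begin{example}\label{ex2}
Assume that $aM+bN=-1$ and that $b=-1/p$ for some positive integer $p$. Let $F=\id+(1+y^p)X$. On $\{x=0\}$ we have $r=-(1+y^p)$ and $d\tau=-p\,dy/(y(1+y^p))$, so an affine coordinate is given by
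$$dT=\frac{-p\,dy}{y^{p+1}(1+y^p)}.$$
This form has a non-zero residue, so the monodromy of $T$ is a non-trivial translation. The affine coordinates of $\exp X$ are $y^{1/b}$ on $\{x=0\}$ and, if $N\ge1$, $x^{1/a}$ on $\{y=0\}$. Their monodromies are linear maps. By Lemma~\ref{affine}, a topological conjugacy would conjugate the translation to one of these linear maps by a real affine map. This is impossible, because a linear map has a fixed point.
\end{example}

\begin{example}\label{ex3}
Assume that $aM+bN=-1$, and that either $\real b=0$, or $N=0$ and $\real b>0$. In both cases $\real a<0$. We have $\exp X=(x(1+f)^a,y(1+f)^b)$, and we take
$$F(x,y)=\left(x(1+f)^a(1+f^2)^{-N},\ y(1+f)^b(1+f^2)^M\right).$$
Both maps send $t=1/f$ to $t+1$. Let $S=\{f=0\}$, let $G$ be one of the two maps, and let $U$ be a small compact neighborhood of $0$. We say that a pair $(p_-,p_+)\in(S\setminus\{0\})^2$ is \emph{linked in $U$} if there is a sequence of orbit segments of $G$ in $U$ whose initial points tend to $p_-$, whose final points tend to $p_+$, and which contain points $q_k$ tending to some $q\notin S$. A topological conjugacy sends linked pairs to linked pairs. It is therefore enough to show that the set of linked pairs has empty interior for $\exp X$, and non-empty interior for $F$ and every $U$.

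Let $G=\exp X$, and write the endpoints of the segments as $G^{-i_k}(q_k)$ and $G^{l_k}(q_k)$. Since $t(q_k)\to t(q)$ and $t\to\infty$ at the endpoints, we have $i_k,l_k\to\infty$. Since $|t|$ is large on $U$, it follows that $t(q)\notin\R$. The map $G^j$ multiplies $x$ and $y$ by $((t+j)/t)^a$ and $((t+j)/t)^b$. As $\real a<0$, we get $p_\pm=(0,y_\pm)$, and
$$y_+/y_-=\lim_k\,(l_k/i_k)^b\,e^{\pm i\pi b}$$
for one of the two signs. Hence $y_+/y_-$ belongs to $\{s^be^{\pm i\pi b}:s>0\}$, which is a closed subset of $\C^*$ with empty interior.

Now let $G=F$. Take $y_-$ in a small disc close to $0$ and away from it, and take $t_0$ with $|\real t_0|<1$ and $\imag t_0$ large. Consider an orbit segment of length $2k$ starting at a point where $y=y_-$ and $t=t_0-k$. At its point with $t=t_0+j$, for $-k\le j\le k$, we have
$$y=y_-\left(\frac{t_0+j}{t_0-k}\right)^b\,\prod_{l=-k}^{j-1}\left(1+(t_0+l)^{-2}\right)^M,\qquad|x|^M=\frac1{|t_0+j|\,|y|^N}.$$
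Thus $|y|\le C|y_-|$, and also $|y|\ge|y_-|/C$ if $N\ge1$, with $C$ independent of $y_-$, $t_0$ and $k$. So the segments stay in $U$. Their midpoints satisfy $t=t_0$, so they accumulate outside $S$. Their endpoints tend to $(0,y_-)$ and to $(0,y_-e^{-i\pi b}c(t_0)^M)$, where
$$c(t)=\prod_{l\in\Z}\left(1+(t+l)^{-2}\right)=1+\frac{\sinh^2\pi}{\sin^2\pi t}.$$
Since $c$ is not constant, these linked pairs fill an open set as $y_-$ and $t_0$ vary.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main1}]
If one of the two conditions holds, every germ \eqref{eq:reduced} is topologically conjugate to $\exp X$ by Lemma~\ref{normal} and Theorem~\ref{conjugacy}. If $aM+bN=0$, or if neither condition holds, then one of Examples~\ref{ex1}, \ref{ex2} and \ref{ex3} applies, possibly after exchanging the variables when $N\ge1$.

Exchanging the variables or conjugating by $(x,y)\mapsto(\bar x,\bar y)$ does not change the topological class of $\exp X$, so the condition in the last assertion is sufficient. Conversely, let $h$ conjugate two normalized germs with data $(M,N,a,b)$ and $(M',N',a',b')$. Their fixed sets have the same number of branches, and after exchanging the variables if needed we may assume that $h$ preserves $\{x=0\}$. By Theorem~\ref{main2}, $(M',N')=(M,N)$, and $a'/b'$ is equal to $a/b$ or to $\bar a/\bar b$. The normalization then gives $(a',b')=(a,b)$ or $(a',b')=(\bar a,\bar b)$.
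\end{proof}

\begin{remark}
For $n=1$, every tangent to the identity germ other than the identity has, up to a homothety, an attracting type, and any two germs of the same type agree along $S=\{0\}$. So Theorem~\ref{conjugacy} contains the conjugacy of Camacho and Shcherbakov.
\end{remark}

\section{Corners in higher dimension}\label{sec:final}

We end with the germs that fix all the coordinate hyperplanes, which are those studied in \cite{Mor}.

\begin{theorem}\label{corners}
Let $F=\id+fY\in\Diff\Cd n$, $n\ge2$, be a diffeomorphism whose type $(\mu,\lambda)$ is a corner.
\begin{itemize}
\item[1.] If $\max_i\real\lambda_i\neq0$, then $F$ is topologically conjugate to $\exp(fY)$.
\item[2.] If the type is attracting and non-resonant, then $F$ is topologically conjugate to $\exp(fY_\lambda)$.
\item[3.] If $F$ is topologically conjugate to a diffeomorphism whose type $(\mu',\lambda')$ is a corner, then, up to a permutation of the variables, $\mu'=\mu$ and $\lambda'\in\{\lambda,\bar\lambda\}$.
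\end{itemize}
In particular, $(\mu,\lambda)$, taken modulo permutations and complex conjugation, is a complete topological invariant of attracting non-resonant corners.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{conjugacy}, because $F$ and $\exp(fY)$ agree along $S$. The second one follows from the same theorem and Lemma~\ref{normal}. For $n=2$ the third one was obtained in the proof of Theorem~\ref{main1}, where only the normalization was used. So we assume that $n\ge3$.

Let $h$ be the conjugacy and put $H_i=\{z_i=0\}$. The rank of the top local homology group of $S$ at a point is the number of hyperplanes $H_i$ through that point. Hence $h$ permutes these hyperplanes, and we may suppose that it preserves each of them. It then preserves each coordinate axis. Moreover, it multiplies the winding number of $z_i$ along small loops disjoint from $H_i$ by a sign $\sigma_i$. Since $S\setminus\{0\}$ is connected and consists of regular points, the sign $\varepsilon$ of Section~\ref{sec:index} is constant on it.

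Lemma~\ref{loop}, applied to a constant loop at a smooth point of $S$ in $H_i$ and to small meridians, gives $\sigma_i\mu_i'=\varepsilon\mu_i$. Thus $\mu'=\mu$ and $\sigma_i=\varepsilon$ for all $i$.

Now let $\gamma$ be a positive circle in the punctured $i$-th axis, which is a leaf. On this leaf $r\,d\tau$ has residue $-1/\lambda_i$ at $0$. Push $\gamma$ off $S$ to obtain loops $\gamma_k$, and put $l_k=\wind(f\circ\gamma_k)$. Then
$$J_k=l_k+1/\lambda_i,\qquad J_k'=\varepsilon\,(l_k+1/\lambda_i').$$
By Lemma~\ref{loop}, $\lambda_i'=\lambda_i$ for all $i$ if $\varepsilon=1$, and $\lambda_i'=\bar\lambda_i$ for all $i$ if $\varepsilon=-1$.
\end{proof}

\end{document}
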